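\documentclass[amsmath,amssymb,prd]{revtex4}
\usepackage{hyperref}
\usepackage{mathrsfs}

\def\half{\tfrac{1}{2}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\CK}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{Back from Oz: The Flat Limit of Artificial Cosmology for the Einstein Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Misner proposed computing isolated wave sources with a small artificial
cosmological constant $\Lambda=3/L^2$, so that the outer boundary can be
spacelike and needs no boundary condition. The idea has been tested for
linear fields on fixed backgrounds. I prove that the flat limit exists
for the nonlinear vacuum Einstein equations, with no assumption of
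symmetry or weak fields. After an adjustment of its first slice, every
compact hyperboloidal slab of a vacuum spacetime with smooth Scri+ belongs
to a family of solutions whose compactified metrics are smooth jointly in
$\Lambda\geq0$ and in position, up to Scri+. The waveform at the outer
boundary then has an expansion to all orders in $1/L$, without logarithms,
and one evolution gives the $\Lambda=0$ waveform with error $O(L^{-2})$.
When timelike infinity is regular, the smooth dependence on $\Lambda$
holds over the whole future.
\end{abstract}

\maketitle

\section{\label{sec:Intro}Introduction}

A calculation of a gravitational wave source is expected to deliver the
waveform at future null infinity, $\scri^+$. If the calculation stops at a
timelike boundary, conditions must be supplied there, and the signal must
then be extrapolated or carried outward by a second, characteristic
evolution \cite{Winicour}. Hyperboloidal slices with a compactified metric
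$g=\Omega^2\tilde g$ put $\scri^+$ on the grid. Their drawback is that the
vacuum equations for the physical metric $\tilde g$, with cosmological
constant $\Lambda=3\eps$, become
\begin{equation}
 G_{\mu\nu}[g]=-\frac{2}{\Omega}
   \bigl(\nabla_\mu\nabla_\nu\Omega-g_{\mu\nu}\Box\Omega\bigr)
   -\frac{3}{\Omega^2}\,g_{\mu\nu}\bigl(|\nabla\Omega|^2+\eps\bigr)
 \quad ,
 \label{eq:Einstein}
\end{equation}
and the denominators vanish just where the answer is wanted. One remedy is
to use an enlarged system which is regular at $\Omega=0$, as Friedrich did
\cite{F83,F86}. A regular formulation has recently been used to extract a
black hole merger waveform \cite{ZNB}, and other hyperboloidal evolutions
in three dimensions are reported in \cite{VV,BBH}.

Misner \cite{MisnerDeser,MisnerRainbow} suggested a remedy which keeps the
ordinary equations. With $\eps=1/L^2$ small and positive there is a shell
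beyond the de~Sitter horizon in which the whole light cone points outward.
The grid can end in this shell while $\Omega$ is still positive. He
formulated the Maxwell equations on de~Sitter space as a test, which was
carried out in \cite{MvMF}. Zengino\u{g}lu and Kumar \cite{ZK} have since
evolved scalar waves on Schwarzschild--de~Sitter backgrounds. They observe
a waveform error close to $1/L$, and reduce it by an extrapolation which
assumes an expansion in powers of $1/L$. Fang, Szeftel and Touati
\cite{FST} prove estimates uniform in $\Lambda$, and obtain the limit
$\Lambda\to0$, for the Teukolsky equation on slowly rotating
Kerr--de~Sitter backgrounds. In all these works the field is linear and
the family of backgrounds is known in closed form. Flat limits have also
been taken in asymptotic series \cite{CFR}, and under an assumption of
analytic dependence on $1/R$ and $\sqrt\Lambda$ \cite{KL}.

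For the Einstein equations the family of spacetimes is itself the unknown.
One must ask whether a given radiating spacetime has neighbors with
$\Lambda>0$ which stay close to it at radii $R\sim L$. The cosmological
term is of order one at such radii however small $\Lambda$ may be, so
continuous dependence on compact physical regions does not decide the
matter. Indeed the most obvious way of putting $\Lambda$ into the initial
data fails, as section \ref{sec:Near} shows.

I prove here that such neighbors always exist when $\scri^+$ is smooth,
and that they can be chosen to depend smoothly on $\Lambda$ all the way to
infinity. The main new step is the construction of their initial data.
Smooth hyperboloidal data with $\Lambda=0$ were found by Andersson,
Chru\'sciel and Friedrich \cite{ACF} for pure trace extrinsic curvature,
and K\'ann\'ar \cite{Kannar} extended that case to $\Lambda\neq0$. For
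general extrinsic curvature, Andersson and Chru\'sciel \cite{AC94,AC96}
showed that logarithms appear unless several conditions hold at the edge
of the slice. I give an explicit deformation in $\Lambda$ which preserves
smoothness, and then correct it to an exact solution of the constraints.
The elliptic theory used for the correction, and the use of Friedrich's
equations with Cauchy stability for the evolution, are established methods
and are credited where they enter. Friedrich's equations serve only in the
proof; the spacetimes obtained solve the ordinary equations
(\ref{eq:Einstein}).

\section{\label{sec:Background}Background Spacetime}

The background will be a \emph{slab} $M=[0,T]\times\Sigma$, where $\Sigma$
is a compact, connected, oriented 3-manifold with boundary. It carries a
smooth Lorentzian metric $g$, for which the slices of constant $t$ are
spacelike with $t$ increasing to the future, and a smooth function
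$\Omega$. Smooth always means $C^\infty$ up to the boundary. I call a
boundary \emph{outflow} if future directed timelike curves can cross it
only by leaving the region. The assumptions are these.
\begin{enumerate}
\item[(a)] One or more components of $[0,T]\times\partial\Sigma$ form
$\scri^+$, an outflow null boundary on which $\Omega=0$ and
$d\Omega\neq0$. Elsewhere $\Omega>0$.
\item[(b)] Any other components are spacelike and outflow. These allow for
the excision of black holes.
\item[(c)] The metric $\tilde g=\Omega^{-2}g$ is Ricci flat, and the
rescaled Weyl tensor $w=\Omega^{-1}\mathrm{Weyl}[g]$ is smooth. (The last
property is automatic when the cuts of $\scri^+$ are spheres
\cite{Penrose}.)
\end{enumerate}

Let $\gamma$ be the physical metric of the slice $t=0$, and write its
physical extrinsic curvature as $K=\tau\gamma+\sigma$ with $\sigma$
trace free. The sign is such that $\tau>0$ means expansion. If $\nu$ is
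the future unit normal and $k$ the extrinsic curvature of this slice in
the metric $g$, then
\begin{equation}
 \tau=\tfrac13\Omega\operatorname{tr}k-\nu(\Omega)\quad ,\qquad
 \sigma=\Omega^{-1}k^{\rm TF}\quad ,
 \label{eq:tausigma}
\end{equation}
where TF denotes the trace free part. The hyperboloids of
\cite{MisnerRainbow} have constant $\tau=1/s$. I take $s$ as the unit of
length and require only that, on the first slice,
\begin{equation}
 \tau=1+O(\Omega^3)\quad .
 \label{eq:tau}
\end{equation}

Any slice inside a slab can be bent near its edge to satisfy
(\ref{eq:tau}), so this is no restriction on the spacetime. To see this,
call the slice $t=0$, use coordinates $(t,x=\Omega,y^A)$, and consider the
graph $t=f=f_1x+f_2x^2+f_3x^3$ with $f_j=f_j(y)$. On $\scri^+$ one has
$g^{xx}=0$ and $g^{tx}>0$, so the edge value of $\tau$ is
$g^{tx}(2f_1g^{tx}-g^{tt})^{-1/2}$, and $f_1$ can be chosen to make it
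$1$. For $j=1,2$ the term $f_{j+1}x^{j+1}$ moves the slice by a proper
time $N$ proportional to $f_{j+1}x^j$. This changes $3\tau$ by
$(\Delta-3)N=(j+1)(j-3)N$, up to $O(x^{j+1})$. Thus $f_2$ and $f_3$ remove
the terms of order $x$ and $x^2$ from $\tau$. Now multiply $f$ by a cutoff
function of $\log x/\log\delta$ which is $1$ for $x<\delta^2$ and $0$ for
$x>\delta$. The resulting slopes lie between $0$ and $f_1$, up to errors
which vanish with $\delta$, so the graph is spacelike for small $\delta$.
The graphs $t=t'+\chi(t')f$, with $\chi$ falling from $1$ to $0$ in a
short fixed interval, then join it to the old foliation.

It is also convenient to normalize $\Omega$ so that
\begin{equation}
 |\nabla\Omega|^2=\Omega^2+O(\Omega^3)\quad ,
 \label{eq:norm}
\end{equation}
which says that $R=1/\Omega$ measures physical distance at large radii.
Rescaling $\Omega$ by $e^\omega$ and $g$ by $e^{2\omega}$ replaces
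$|\nabla\Omega|^2$ by $|\nabla\Omega+\Omega\nabla\omega|^2$. The usual
choice of $\omega$, found by integrating along the generators of
$\scri^+$, gives $|\nabla\Omega|^2=q\Omega^2$ with $q$ smooth. A second
rescaling with $\omega=\Omega\omega_1$, where
$2\nabla\Omega\cdot\nabla\omega_1=1-q$ on $\scri^+$, gives
(\ref{eq:norm}).

The main result can now be stated.

\medskip\noindent\textbf{Theorem.}
\emph{Let $(M,g,\Omega)$ be a slab satisfying (a)--(c) and
(\ref{eq:tau}). There are $\eps_0>0$ and Lorentzian metrics $g_\eps$ on
$M$, for $0\leq\eps\leq\eps_0$, such that $g_0=g$ and $\Omega^{-2}g_\eps$
solves the vacuum Einstein equations with $\Lambda=3\eps$. Both $g_\eps$
and $w_\eps=\Omega^{-1}\mathrm{Weyl}[g_\eps]$ are smooth on
$[0,\eps_0]\times M$.}
\medskip

The regulated de~Sitter metric of \cite{MisnerRainbow} is such a family
when the background is Minkowski space. The proof for a general background
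occupies sections \ref{sec:Near} to \ref{sec:Evolution}. I first describe
what the theorem implies for a computation.

\section{\label{sec:Outflow}Outflow and Waveforms}

Put $\eps=1/L^2$. The trace of equation (\ref{eq:Einstein}) is
\begin{equation}
 2\Omega S-|\nabla\Omega|^2=\eps\quad ,\qquad
 S=\tfrac14\Box\Omega+\tfrac1{24}\Rs[g]\,\Omega\quad ,
 \label{eq:trace}
\end{equation}
with $\Rs$ the scalar curvature. By the theorem $S_\eps=S_0+O(\eps)$, and
by (\ref{eq:norm}) $2S_0=\Omega+O(\Omega^2)$. Hence the physical metric
satisfies
\begin{equation}
 \tilde g_\eps^{\,RR}=1-\frac{R^2}{L^2}
    +O\Bigl(\frac1R+\frac R{L^2}\Bigr)\quad .
 \label{eq:gRR}
\end{equation}
For any fixed $\kappa>1$ the hypersurface $R=\kappa L$ is therefore
spacelike once $L$ is large. It is outflow because $\nu(\Omega)<0$ near
$\scri^+$ on every slice. The region $R\leq\kappa L$ is thus determined by
its initial data, with no boundary condition, and (\ref{eq:Einstein}) has
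no vanishing denominator in it. Moreover the right side of
(\ref{eq:Einstein}) equals $G_{\mu\nu}[g_\eps]$, so it is bounded with all
its derivatives, uniformly as $L\to\infty$.

Near $\scri^+$ consider the 2-surfaces of constant $t$ and $\Omega$. Let
$n$ be their ingoing future null normal, scaled so that $n(t)=1$, and let
$m$ be a complex null tangent with $g_\eps(m,\bar m)=1$, chosen locally
and smoothly in $\eps$. In the physical tetrad containing $n$ and
$\Omega m$, the radiative Weyl component is given by
\begin{equation}
 \psi\equiv R\,\Psi_4=w_\eps(n,\bar m,n,\bar m)\quad .
\end{equation}
This is a smooth function of $(\eps,\Omega,t,y)$. For $R$ greater than any
fixed positive multiple of $L$, and for every $p$, Taylor's theorem gives
\begin{equation}
 \psi=\sum_{2j+l<p}\frac{\psi_{jl}(t,y)}{L^{2j}R^{\,l}}+O(L^{-p})\quad .
 \label{eq:expansion}
\end{equation}
The error bound is uniform on the slab and holds also for all $t$ and $y$
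derivatives. The leading coefficient $\psi_{00}$ is the waveform of the
original spacetime at $\scri^+$.

At the boundary $R=\kappa L$ the error is
$\psi_{01}/(\kappa L)+O(L^{-2})$. Its first term is the finite radius
correction of the $\Lambda=0$ solution, which agrees with the explanation
offered in \cite{ZK} for the scalar case. It can be removed within a single
evolution. With $R_i=\kappa_iL$ and $\kappa_1\neq\kappa_2$,
\begin{equation}
 \frac{R_1\psi(R_1)-R_2\psi(R_2)}{R_1-R_2}=\psi_{00}+O(L^{-2})\quad .
\end{equation}
Alternatively, take $p$ evolutions with values of $L$ in fixed ratios, and
read each at $R=\kappa L$. By (\ref{eq:expansion}), polynomial
extrapolation in $1/L$ gives $\psi_{00}$ with error $O(L^{-p})$. These
rates hold in any gauge related to the present one by a change which is
smooth on $[0,\eps_0]\times M$ and preserves $\scri^+$.

\section{\label{sec:Near}Constraints near Scri+}

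In this section and the next, $\nabla$, $\Delta$, norms and contractions
refer to $\gamma$ unless marked otherwise. The constraints are
$\Phi_\eps(\gamma,K)=0$, where
\begin{equation}
 \Phi_\eps(\gamma,K)=
 \bigl(\Rs[\gamma]+6\tau^2-|\sigma|^2-6\eps,\;\dv\sigma-2\,d\tau\bigr)
 \quad .
 \label{eq:constraints}
\end{equation}
For any $\eps$ the electric and magnetic parts of the Weyl tensor are, up
to sign conventions,
\begin{equation}
 E=\bigl[\Ric[\gamma]+\tau\sigma-\sigma^2\bigr]^{\rm TF}\quad ,\qquad
 B=\operatorname{curl}\sigma\quad .
 \label{eq:EB}
\end{equation}
Here $(\sigma^2)_{ij}=\sigma_{il}\sigma^l{}_j$, and the curl is
symmetrized.

Let $x$ be a smooth defining function for the edge $\Omega=0$ of $\Sigma$.
I say that a covariant tensor of rank $r$ is in $\Oc^j$ if its coordinate
components are $x^{j-r}$ times smooth functions. Its norm is then
$O(x^j)$. If the tensor depends on $\eps$, joint smoothness is meant.
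These classes do not depend on the choice of $x$, they are preserved by
$\nabla$, and orders add in products. The assumptions on the background
give
\begin{equation}
 \gamma\in\Oc^0\quad ,\qquad\sigma\in\Oc^1\quad ,\qquad
 \tau-1,\;E,\;B\in\Oc^3\quad .
 \label{eq:orders}
\end{equation}
The conditions on $E$ and $B$ express the smoothness of $w$. They must be
kept when $\eps$ is turned on.

If $\tau\equiv1$, one can solve (\ref{eq:constraints}) exactly by keeping
$\gamma$ and $\sigma$ and raising $\tau$ to $\sqrt{1+\eps}$. But this adds
about $\half\eps\sigma$ to $E$, and so about
$\half\eps\,\Omega^{-2}k^{\rm TF}$ to the electric part of $w$. At
$\Omega\sim1/L$ the change does not tend to zero, unless $k^{\rm TF}$
happens to vanish at the edge. Equation (\ref{eq:EB}) suggests holding the
product $\tau\sigma$ fixed instead. That alters $|\sigma|^2$ and forces a
change in $\gamma$, which is controlled by two identities of the
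background:
\begin{subequations}
\label{eq:identities}
\begin{align}
 \Delta|\sigma|^2&\in\Oc^4\quad ,\label{eq:id1}\\
 \bigl[\nabla\nabla|\sigma|^2+12\,\sigma^2\bigr]^{\rm TF}&\in\Oc^3\quad .
 \label{eq:id2}
\end{align}
\end{subequations}

To derive them, write $\gamma=x^{-2}h$ and $\sigma=x^{-1}a$, and let $D$
be the connection of $h$. Then
\begin{equation}
 \Rs[\gamma]=-6|dx|_h^2+4x\theta+x^2\Rs[h]\quad ,\qquad
 \theta=D^iD_ix\quad ,
\end{equation}
while the Hamiltonian constraint gives $\Rs[\gamma]=-6+O(x^2)$. So
$|dx|_h=1$ at the edge, and one may choose $x$ with $|dx|_h=1$ throughout
a collar \cite{GL}. I use Gaussian coordinates $(x,y^A)$ for $h$ there.
The same equation now shows that $\theta=O(x)$.

In three dimensions the tensor
$C_{ijl}=\nabla_i\sigma_{jl}-\nabla_j\sigma_{il}$ is an algebraic linear
combination of $\operatorname{curl}\sigma=B$ and $\dv\sigma=2\,d\tau$. It
therefore lies in $\Oc^3$, which means that its components are smooth. In
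terms of $h$ it is
\begin{equation}
 C_{ijl}=x^{-1}(D_ia_{jl}-D_ja_{il})
        -x^{-2}(h_{il}a_{jx}-h_{jl}a_{ix})\quad .
\end{equation}
The trace on $i,l$ of the most singular term shows that $a_{jx}=xb_j$ with
$b$ smooth. At $x=0$, then, $a$ is a trace free symmetric tensor tangent
to the two dimensional edge. Such a tensor satisfies
\begin{equation}
 a_{il}a^l{}_j=\half|a|_h^2\,(h-dx\otimes dx)_{ij}\qquad(x=0)\quad ,
 \label{eq:square}
\end{equation}
with indices on $a$ raised by $h$. The next order of $C$ gives
$D_ia_{jl}-D_ja_{il}=h_{il}b_j-h_{jl}b_i$ at $x=0$. Set $i=x$ and contract
with $a^{jl}$. The right side vanishes, and by (\ref{eq:square}) the left
side is
\begin{equation}
 \half\partial_x|a|_h^2+a^{jl}a_{il}D_jD^ix
   =\half\partial_x|a|_h^2+\half\theta\,|a|_h^2\quad .
\end{equation}
Hence $\partial_x|a|_h^2=0$ at the edge, and
$|\sigma|^2=x^2|a|^2_h=x^2u(y)+O(x^4)$ for some function $u$. Since
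$\Delta=x^2D^iD_i-x\partial_x$ on functions, and $\theta=O(x)$, equation
(\ref{eq:id1}) follows. With $e=dx/x$ one also has, modulo $\Oc^3$,
\begin{equation}
 \nabla\nabla|\sigma|^2=|\sigma|^2(6\,e\otimes e-2\gamma)\quad ,\qquad
 \sigma^2=\half|\sigma|^2(\gamma-e\otimes e)\quad .
\end{equation}
The $e\otimes e$ terms cancel in the combination (\ref{eq:id2}), which
proves it.

Now set $c=(1+\eps)^{-1/2}$, let
$(\CK W)_{ij}=\nabla_iW_j+\nabla_jW_i-\frac23\gamma_{ij}\dv W$, and define
new data by
\begin{subequations}
\label{eq:ansatz}
\begin{gather}
 \gamma'=\phi^4\gamma\quad ,\qquad
 \sigma'=\phi^{-2}(c\,\sigma+\CK W)\quad ,\qquad
 \tau'=c^{-1}+c\,(\tau-1)\quad ,\\
 \phi=1-\tfrac1{24}(1-c^2)|\sigma|^2+v\quad .
\end{gather}
\end{subequations}
The unknown is $z=(v,W)$. Note that $d\tau'=c\,d\tau$ and
$\tau'^2-\eps=\tau^2-(1-c^2)(\tau-1)^2$. The usual conformal
transformation rules turn $\Phi_\eps(\gamma',K')=0$ into
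\begin{subequations}
\label{eq:LY}
\begin{align}
 -8\Delta\phi+\Rs[\gamma]\,\phi+6(\tau'^2-\eps)\phi^5
   -\phi^{-7}|c\,\sigma+\CK W|^2&=0\quad ,\label{eq:Lich}\\
 \dv\CK W-2c\,(\phi^6-1)\,d\tau&=0\quad .\label{eq:York}
\end{align}
\end{subequations}
This form of the data has two useful properties.

The first is that \emph{$z=0$ solves (\ref{eq:LY}) up to errors in
$\Oc^4$}. For then $\phi-1\in\Oc^2$, so the left side of (\ref{eq:York})
is in $\Oc^5$. Using $\Rs[\gamma]=|\sigma|^2-6\tau^2$, the left side of
(\ref{eq:Lich}) is, modulo $\Oc^4$,
\begin{equation}
 8(3-\Delta)(\phi-1)+(1-c^2)|\sigma|^2
   =\tfrac13(1-c^2)\Delta|\sigma|^2\quad ,
\end{equation}
and (\ref{eq:id1}) applies. An error of order $x^3$ here would have
produced a logarithm in $v$.

The second is that \emph{$E',B'\in\Oc^3$ whenever $z\in\Oc^3$}. In that
case $\sigma'=c\,\sigma$ modulo $\Oc^3$, and the metric and its connection
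change by terms in $\Oc^2$. So $B'=cB$ and $\tau'\sigma'=\tau\sigma$
modulo $\Oc^3$. The trace free Ricci tensor changes by
$-2[\nabla\nabla\phi]^{\rm TF}$ modulo $\Oc^4$. Therefore, modulo $\Oc^3$,
\begin{equation}
 E'-E=\tfrac1{12}(1-c^2)
   \bigl[\nabla\nabla|\sigma|^2+12\,\sigma^2\bigr]^{\rm TF}\quad ,
\end{equation}
and (\ref{eq:id2}) applies. It remains to find an exact solution with
$z\in\Oc^3$.

\section{\label{sec:Whole}Constraints on the Whole Slice}

If $\Sigma$ has excision boundaries, fill each with a handlebody and
extend $(\gamma,K)$ smoothly in any way. This gives a connected manifold
$X$ whose only boundary is $x=0$. I solve
\begin{equation}
 \Phi_\eps(\gamma',K')=\Phi_0(\gamma,K)
 \label{eq:filled}
\end{equation}
on $X$. The right side vanishes on $\Sigma$, so the true constraints will
hold there.

Let $C^{l,\alpha}_\delta$ be $x^\delta$ times the H\"older space defined
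by $\gamma$, with $0<\alpha<1$. The result needed from elliptic theory is
that
\begin{equation}
 A_0z=\bigl(8(3-\Delta)v,\;\dv\CK W\bigr)
\end{equation}
is an isomorphism from $C^{l+2,\alpha}_\delta$ to $C^{l,\alpha}_\delta$
for all $l\geq0$ and $-1<\delta<3$. Lee \cite[Theorem C and Proposition
G]{Lee} shows that in this range it is Fredholm of index zero, with kernel
equal to its $L^2$ kernel. For an element of that kernel, integration by
parts gives $v=0$ and $\CK W=0$. Then $W$ defines a conformal Killing
field of the smooth metric $h$. Taking $\delta=5/2$ shows that this field
vanishes with two derivatives at the edge, so it is zero.

Fix $\delta=5/2$. The derivative of (\ref{eq:filled}) with respect to $z$,
at $\eps=0$ and $z=0$, is $A=A_0+Q$, where $Q$ is of first order with
coefficients in $\Oc^1$. Such a $Q$ is compact from $C^{2,\alpha}_\delta$
to $C^{0,\alpha}_\delta$. Thus $A$ has index zero, and so has its formal
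adjoint $A^*$, which is of the same form. Because $\delta>1$, one may
integrate by parts without boundary terms, so each operator has range
orthogonal to the kernel of the other. This gives
$\dim\ker A\geq\dim\ker A^*\geq\dim\ker A$. The range of $A$ is therefore
exactly the annihilator of $\ker A^*$.

When $\tau$ is not constant this range may have positive codimension. I
then use a device of Corvino and Schoen \cite{CS} (see \cite{DS} for an
asymptotically hyperbolic version), and add finitely many smooth,
compactly supported variations to $(\gamma',K')$. Their images under the
linearized constraint map will span a complement to the range, provided no
nonzero element of $\ker A^*$ is orthogonal to all such images.

Suppose $(N,Y)\in\ker A^*$ is orthogonal to them all. It then solves the
adjoint of the full linearized constraints. On $\Sigma$, after a constant
rescaling of $Y$, these are the equations for a lapse and shift which
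leave the data unchanged \cite{Moncrief}:
\begin{equation}
 \Lie_Y\gamma=-2NK\quad ,\qquad
 \nabla\nabla N=N\bigl(\Ric[\gamma]+3\tau K-2K^2\bigr)-\Lie_YK\quad .
 \label{eq:KID}
\end{equation}
In the fillings they have further terms without derivatives of $N$ or $Y$.
Differentiating the first equation and permuting indices gives
$\nabla\nabla Y$ in terms of lower derivatives. Hence
$\xi=(N,\nabla N,Y,\nabla_{[i}Y_{j]})$ obeys a homogeneous linear ordinary
differential equation along every curve.

Along a radial geodesic of the collar, with arc length $\ell=-\log x$ and
a parallel frame, this equation is
$d\xi/d\ell=[\mathsf M+O(e^{-\ell})]\,\xi$. The constant matrix
$\mathsf M$ is the one for hyperbolic space with $K=\gamma$. There the
second equation of (\ref{eq:KID}) reads $\nabla\nabla N=N\gamma$, so
$\mathsf M$ is block triangular. The block for $(N,\nabla N)$ has
eigenvalues $0$ and $\pm1$. The other block transports Killing fields of
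hyperbolic space, and it too has eigenvalues $0$ and $\pm1$. In a suitable
norm, therefore, $d|\xi|/d\ell\geq-2|\xi|$ for large $\ell$. But
$\xi=O(e^{-5\ell/2})$. So $\xi=0$ in the collar, and by transport along
curves $\xi=0$ on all of $X$.

The required variations thus exist; let $\lambda$ be the finite list of
their coefficients. Restrict $z$ to a closed complement of $\ker A$. The
difference of the two sides of (\ref{eq:filled}) is a smooth function of
$(\eps,z,\lambda)$ with values in $C^{0,\alpha}_\delta$, since its value
at $z=0$ is in $\Oc^4$. It vanishes at the origin, and its derivative in
$(z,\lambda)$ is invertible there. The implicit function theorem gives a
solution $(z_\eps,\lambda_\eps)$, smooth in $\eps$ and zero at $\eps=0$.
Schauder estimates on unit balls, applied to the equation and its $\eps$
derivatives, put every $\partial_\eps^jz$ in $C^{l,\alpha}_{5/2}$ for all
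$l$.

To show that $z\in\Oc^3$ I follow the usual method for such degenerate
equations \cite{Mazzeo,AC96}. Near the edge the compactly supported
variations vanish, and (\ref{eq:LY}) has the form
\begin{equation}
 A_0z=G(\eps,x,y,z,\nabla z)\quad .
 \label{eq:semilinear}
\end{equation}
In the frame $(x\partial_x,x\partial_A)$ the function $G$ is smooth in all
its arguments. At $z=0$ it is $O(x^4)$, and its first derivatives in
$(z,\nabla z)$ are $O(x)$.

The first step is to show that Lie derivatives along smooth vector fields
$V$ tangent to the edge do not spoil the decay. Suppose this is known for
up to $p$ such derivatives of each $\partial_\eps^jz$, and let $Z$ contain
$p+1$ of them. Since $|V|=O(1/x)$, we know that $Z$ has weight $3/2$.
Because $\Lie_V\gamma\in\Oc^0$, the commutator $[A_0,\Lie_V]$ is a second
order operator in $\nabla$ with coefficients in $\Oc^0$. On
differentiating (\ref{eq:semilinear}), the commutator terms therefore have
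weight $5/2$ by the induction hypothesis. The terms from $G$ which contain
$p+1$ Lie derivatives of $z$ are linear in them, with coefficients $O(x)$,
and so have weight $5/2$ as well. Thus $A_0Z$ has weight $5/2$. As $A_0$
is an isomorphism at both weights, $Z$ has weight $5/2$. It follows that
$z=O(x^{5/2})$ in the strong sense that the bound survives any number of
derivatives $x\partial_x$, $\partial_A$ and $\partial_\eps$.

The second step produces the expansion, with all remainders meant in this
strong sense. For the model metric $x^{-2}(dx^2+dy^Ady^A)$ one has
$(\dv\CK W)_i=x^3\partial_j\bigl(x^{-3}(\CK_{\rm flat}W)_{ij}\bigr)$, with
$W$ regarded as a vector. From this and the formula for $\Delta$, the
action of $A_0$ on frame components is
\begin{equation}
 A_0=\mathsf C\,(x\partial_x+1)(x\partial_x-3)+xA_1\quad .
 \label{eq:indicial}
\end{equation}
Here $\mathsf C$ is diagonal, with entries $-8$ for $v$, $4/3$ for the
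normal part of $W$ and $1$ for its tangential part. The operator $A_1$ is
built from $x\partial_x$ and $\partial_A$ with smooth coefficients.
Equation (\ref{eq:semilinear}) now gives
$(x\partial_x+1)(x\partial_x-3)z=O(x^{7/2})$. Integrate in $x$, and note
that the decay of $z$ excludes the solution $1/x$. The result is
\begin{equation}
 z=x^3z_3(\eps,y)+O(x^{7/2})
\end{equation}
with $z_3$ smooth. Suppose next that
$z=\sum_{j=3}^px^jz_j+O(x^{p+1/2})$ with smooth $z_j$. Then $G-xA_1z$ is a
polynomial in $x$ starting at $x^4$, plus $O(x^{p+3/2})$. Since
$(j+1)(j-3)\neq0$ for $j\geq4$, another integration gives the same
statement with $p+1$ in place of $p$. Hence $x^{-3}z$ has smooth frame
components, jointly in $(\eps,x,y)$. This is the statement $z\in\Oc^3$.

We have obtained data on $\Sigma$ which solve the constraints with
$\Lambda=3\eps$ and reduce to the given data at $\eps=0$. For these data
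\begin{equation}
 \Omega^2\gamma',\quad\Omega\sigma',\quad\tau',\quad
 \Omega^{-1}E',\quad\Omega^{-1}B'
 \label{eq:smoothdata}
\end{equation}
are smooth jointly in $\eps$ and position.

The prescription is simplest when $\tau\equiv1$ and nothing is excised.
Then $A$ is triangular, with scalar part $8(3+|\sigma|^2-\Delta)$, and is
invertible. No extra variations are needed and $W=0$. One sets
$\tau'=\sqrt{1+\eps}$ and solves the single equation
\begin{equation}
 8\Delta\phi=\Rs[\gamma]\,\phi+6\phi^5
    -\frac{|\sigma|^2}{1+\eps}\,\phi^{-7}\quad .
\end{equation}

\section{\label{sec:Evolution}Einstein's Equations beyond Scri+}

In this section $\Omega$ is allowed to evolve, and $\nabla$ is again the
spacetime connection. Let $P$ be the Schouten tensor of $g$. For a vacuum
solution, the fields $U=(g,\Omega,S,P,w)$ obey (\ref{eq:trace}) and
Friedrich's equations, which in the conventions of \cite{Paetz} are
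\begin{subequations}
\label{eq:CFE}
\begin{gather}
 \nabla_\mu\nabla_\nu\Omega=-\Omega P_{\mu\nu}+Sg_{\mu\nu}\quad ,\qquad
 \nabla_\mu S=-P_{\mu\nu}\nabla^\nu\Omega\quad ,\label{eq:CFEa}\\
 \nabla_\mu P_{\nu\rho}-\nabla_\nu P_{\mu\rho}
   =w_{\nu\mu\rho}{}^\lambda\nabla_\lambda\Omega\quad ,\qquad
 \nabla_\lambda w_{\mu\nu\rho}{}^\lambda=0\quad ,\label{eq:CFEb}
\end{gather}
\end{subequations}
together with the decomposition of the Riemann tensor into $\Omega w$ and
$P$. As a gauge, prescribe the function $\Rs[g]$ and require
$g^{\mu\nu}(\Gamma^\rho_{\mu\nu}-\hat\Gamma^\rho_{\mu\nu})=0$ for a fixed
metric $\hat g$. This can always be arranged locally, by solving
semilinear wave equations for the conformal factor and the coordinates.
Paetz \cite[Section 3.1]{Paetz} shows that in this gauge $U$ satisfies a
system
\begin{equation}
 g^{\mu\nu}\hat\nabla_\mu\hat\nabla_\nu U-F(U,\hat\nabla U)=0\quad .
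 \label{eq:wave}
\end{equation}
The function $F$ depends smoothly on its arguments and on position, also
at $\Omega=0$, and it does not contain $\eps$.

I use the standard Cauchy stability of such systems on
$[0,T]\times\hat\Sigma$ with $\hat\Sigma$ closed \cite{Kato,Ringstrom}.
If (\ref{eq:wave}), with a given source on its right side, has a smooth
solution with spacelike slices on the whole interval, then so it has for
all sufficiently close smooth data and sources. The solution is unique and
depends smoothly on parameters in the data.

To apply this, embed $\Sigma$ in its double $\hat\Sigma$. Extend the
background fields smoothly to $\hat M=[0,T]\times\hat\Sigma$, keeping the
slices spacelike. Take the extended metric as $\hat g$ and its scalar
curvature as the prescribed function. The extended fields solve
(\ref{eq:wave}) with some source $J$, which vanishes on $M$ and hence to
infinite order at its boundary.

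Because $\scri^+$ will move when $\eps$ changes, the source must first be
cleared from a neighborhood of $M$. Choose cutoffs $\chi_\eta$, equal to
$1$ within distance $\eta$ of $M$ and to $0$ beyond $3\eta$, whose $j$th
derivatives are $O(\eta^{-j})$. Then $\chi_\eta J\to0$ with all
derivatives as $\eta\to0$. For a small $\eta$, now fixed, there is thus a
solution $U_0$ on $\hat M$ with the same Cauchy data and with source
$(1-\chi_\eta)J$. On $M$ its difference from the background obeys a
homogeneous linear wave system with the background metric in its principal
part. The data vanish and the lateral boundaries are outflow, so the energy
estimate shows that $U_0$ is the background on $M$.

Next I form Cauchy data for $U_\eps$ on $\Sigma$. Keep the background
values of $\Omega$, of the lapse and shift of $g$, and of
$\operatorname{tr}k$. The remaining data follow in this order.
\begin{enumerate}
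\item The 3-metric is $\Omega^2\gamma'$. Equation (\ref{eq:tausigma})
gives $k^{\rm TF}$ and $\nu(\Omega)$. The gauge condition gives the time
derivatives of the lapse and shift.
\item The electric and magnetic parts of $w$ are $\Omega^{-1}E'$ and
$\Omega^{-1}B'$.
\item The contracted Gauss and Codazzi equations for $g$ give the spatial
and mixed components of $P$. The trace $P^\mu{}_\mu=\Rs[g]/6$ gives the
last component.
\item The spatial trace of the first equation (\ref{eq:CFEa}) gives $S$.
\item The other equations (\ref{eq:CFE}), with the prescribed trace of
$P$, give the time derivatives of $S$, $P$ and $w$.
\end{enumerate}
The only division by $\Omega$ is in the second step. By
(\ref{eq:smoothdata}) all these data are smooth in $\eps$ and position.
Extend their difference from the $\eps=0$ data smoothly to $\hat\Sigma$,
so that it still vanishes at $\eps=0$. Solving with the source
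$(1-\chi_\eta)J$ gives fields $U_\eps$ which are smooth on
$[0,\eps_0]\times\hat M$.

The extended data violate the constraints outside $\Sigma$, and it must be
shown that this does no harm. Enlarge $M$ by a thin collar beyond
$\scri^+$, in which the source vanishes and $\Omega_0<0$. Let $M_\eps$ be
the part of the enlarged slab where $\Omega_\eps\geq0$. For small $\eps$,
the set $\Omega_\eps=0$ is a smooth hypersurface close to $\scri^+$, near
which $\nu(\Omega_\eps)<0$. The excision boundaries remain spacelike and
outflow.

Consider first a compact part of $M_\eps$ on which $\Omega_\eps>0$, lying
between two slices and having spacelike outflow sides. Suppose that the
Cauchy data on its bottom come from a solution of the constraints by the
five steps above. Local existence for the physical Einstein equations
\cite{Ringstrom} gives a vacuum solution for a short time. Put into our
gauge, it solves (\ref{eq:wave}) with the same data, and so it equals
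$U_\eps$. The conformal equations and gauge conditions pass to limits in
$t$ by continuity. The argument can therefore be restarted on any slice up
to which they hold, and $U_\eps$ is a vacuum solution on the whole of this
compact part.

Now fix $\eps>0$, and let $t_*\geq0$ be the last time up to which $U_\eps$
is a vacuum solution in this gauge on $M_\eps$. By continuity
(\ref{eq:trace}) holds at the edge of the slice $t_*$, and there it reads
\begin{equation}
 |\nabla\Omega_\eps|^2=-\eps<0\quad .
\end{equation}
If $t_*<T$, all level sets $\Omega_\eps=\mu$ with $\mu$ small are thus
spacelike and outflow during a common time interval after $t_*$. The
previous paragraph applies to each region $\Omega_\eps\geq\mu>0$ during
this interval. Letting $\mu\to0$ contradicts the definition of $t_*$.
Hence $t_*=T$.

Finally, choose a smooth family of diffeomorphisms from $M$ to $M_\eps$
which preserve $t$, reduce to the identity at $\eps=0$, and pull
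$\Omega_\eps$ back to the background $\Omega$ near $\scri^+$. They exist
because both functions serve as coordinates in the collar. After pulling
back, the ratio $\Omega/\Omega_\eps$ is smooth and positive on
$[0,\eps_0]\times M$. Multiplying the compactified metric by its square
leaves the physical metric unchanged and keeps the rescaled Weyl tensor
smooth. This gives the family $g_\eps$ and proves the theorem.

\section{\label{sec:Infinite}Infinite Times}

A slab covers a finite interval of retarded time. The restriction can be
lifted when the background has a regular future timelike infinity $i^+$,
as it does for hyperboloidal data close to those of Minkowski space
\cite{F86,F88}. Suppose then that nothing is excised, and that $M$ is a
compact region of $\hat M$ which meets $t=T$ in the single point $i^+$.
Each part $t\leq t_1<T$ is to be a slab satisfying (\ref{eq:tau}). Near
$i^+$ the region $M$ is the solid past cone of that point and the fields
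$U$ are smooth. At $i^+$ one has $\Omega=0$, $d\Omega=0$ and
$\nabla\nabla\Omega=Sg$ with $S<0$.

In this case \emph{for each small $\eps>0$ the data of section
\ref{sec:Whole} evolve to a vacuum spacetime whose conformal completion is
compact, and is bounded only by $\Sigma$ and a smooth spacelike $\scri^+$.
Its fields $U_\eps$ are restrictions of fields smooth on
$[0,\eps_0]\times\hat M$.} Every future directed null geodesic then
reaches $\scri^+$ and is complete. The expansion of $U_\eps$ in powers of
$\Lambda$ holds uniformly over the entire future.

The construction of $U_\eps$ on $\hat M$ is unchanged, since the cutoffs
$\chi_\eta$ require only that $M$ be compact. The new point is the shape
of $M_\eps$ near $i^+$. There the restriction of $\Omega_\eps$ to each
slice is strictly concave in local coordinates, with a maximum $\mu(t)$ at
a point $q(t)$. Let $t_1$ be the first zero of $\mu$, or $T$ if it has
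none. Before $t_1$ the slices of $M_\eps$ have smooth edges, so the
argument of section \ref{sec:Evolution} applies. By continuity
(\ref{eq:trace}) holds at $q(t_1)$. Since $S<0$ and $\Omega_\eps\geq0$
there,
\begin{equation}
 |\nabla\Omega_\eps|^2\leq-\eps\qquad\text{at }q(t_1)\quad .
 \label{eq:cap}
\end{equation}
If $t_1$ were $T$, the implicit function theorem would put $q(T)$ within
$O(\eps)$ of $i^+$. Then $d\Omega_\eps=O(\eps)$ at $q(T)$, and the left
side of (\ref{eq:cap}) would be $O(\eps^2)$, which is impossible for small
$\eps$. So $t_1<T$, and the slices of $M_\eps$ shrink to the point
$q(t_1)$. By (\ref{eq:cap}) the hypersurface $\Omega_\eps=0$ is smooth and
spacelike there also. The part $t\leq t_1$ of $M_\eps$ is the required
completion.

With black holes present I have shown nothing uniform in $T$, and the
different late time decay for $\Lambda>0$ described in \cite{ZK} indicates
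that $L$ must grow with the length of signal wanted. Smoothness of the
background at $\scri^+$ is used throughout, so spacetimes with logarithmic
terms there are not covered. The family $g_\eps$ is not unique, and the
coefficients $\psi_{jl}$ with $j\geq1$ depend on which family is chosen.
Lastly, these are statements about exact solutions. Whether a particular
free evolution scheme for (\ref{eq:Einstein}) controls constraint
violations uniformly as $L\to\infty$ is a separate question, which this
argument does not settle.

\end{document}
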